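\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\def\Z{{\mathbb Z}}
\def\IS{{\mathbb S}}
\def\IP{{\mathbb P}}
\def\IE{{\mathbb E}}
\def\Po{{\mathtt P}_{\omega}}
\def\Eo{{\mathtt E}_{\omega}}
\newcommand{\gam}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bw}{\bar w}
\newcommand{\wh}{\widehat}
\newcommand{\mm}{\mathbf m}
\newcommand{\negl}{\mathcal N}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{df}{Definition}[section]
\newtheorem*{prop}{Proposition}
\allowdisplaybreaks

\title{Exact asymptotics for the meeting time of independent Sinai walks
on the line and on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T_\gam$ be the first time at which two out of $\gam$ independent random
walks meet, in a common random environment in Sinai's regime. On both $\Z$ and
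$\Z_+$, and without ellipticity, we find an explicit equivalent of the quenched
tail of $T_\gam$: the ratio of the two tends to one almost surely. On $\Z$ the
tail exponent converges in law to the value of a finite-dimensional variational
problem for Brownian motion, whose density we compute for $\gam=2$. We also
determine all the finite quenched moments. On $\Z$, $\Eo[T_\gam^c]<\infty$ if
and only if $c\le\lfloor(\gam-1)^2/4\rfloor$. On $\Z_+$, the moment of critical
order $\gam(\gam-1)/2$ is finite if and only if $\gam\ge3$.
\\[.3cm]{\bf Keywords:} random walk in random environment, Sinai's regime,
meeting time, Karlin--McGregor formula, interlacing arrays\\
{\bf Mathematics Subject Classification:} 60K37
\end{abstract}

\section{Introduction and results}
\subsection{Preliminary facts}

Let $\IS$ be $\Z$ or $\Z_+$, and let $\omega=(\omega_y^+,\omega_y^-)_{y\in\IS}$
be i.i.d.\ pairs of positive numbers, with law $\IP$. Given $\omega$, we run
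$\gam\ge2$ independent continuous-time walks $\xi_1,\dots,\xi_\gam$ on $\IS$. Each
moves from $y$ to $y\pm1$ at rate $\omega_y^\pm$, provided $y\pm1\in\IS$. They
start from arbitrary fixed sites $x=(x_1<\dots<x_\gam)$. We write $\Po,\Eo$ for
the quenched probability and expectation, and
\[
T_\gam=\inf\{u>0:\ \xi_i(u)=\xi_j(u)\text{ for some }i\ne j\}.
\]
We work in Sinai's regime \cite{Sinai}:

\medskip\noindent
{\bf Condition S.} $\IE\ln(\omega_0^-/\omega_0^+)=0$ and
$\sigma^2:=\IE\ln^2(\omega_0^-/\omega_0^+)\in(0,\infty)$.
\medskip

The closest earlier work is that of Gallesco \cite{G}, for $\IS=\Z_+$ and rates
bounded away from $0$ and $\infty$. He identified $\ln\Po[T_\gam>t]$ up to an
error $o(\ln t)$, in probability, and found the limit law of the exponent. He
also proved that $\Eo[T_\gam^c]$ is finite below $c=\gam(\gam-1)/2$ and infinite
above it. The critical moment and the case of $\Z$ were left open. As he
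explains, the difficulty on $\Z$ is that at each scale a walk may be expelled in
either direction, so that the cheapest way to avoid a meeting depends on the
environment at all scales. We know of no later progress on these questions. The
papers \cite{GKP,DGP} study whether several walks meet infinitely often. Le
Doussal, Monthus and Fisher \cite{LMF} treat the annealed meeting time of two
walks by a non-rigorous renormalization.

We replace ellipticity by a weak condition on the total jump rate. It is void
when this rate is constant.

\medskip\noindent
{\bf Condition M.} $\IE|\ln(\omega_0^++\omega_0^-)|^p<\infty$ for some $p>2$.
\medskip

Conditions S and M are assumed throughout. The points of $\frac12\IS$ are of two
kinds: the integers, called \emph{sites}, and the others, called \emph{edges}.
Define the potential on edges by $V(\frac12)=0$ and
$V(y+\frac12)-V(y-\frac12)=\ln(\omega_y^-/\omega_y^+)$. At a site, let $V$ be the
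smallest of its values at the adjacent edges. Edges $e$ and sites $y$ have
\emph{weights}
\[
w(e)=\exp V(e),\qquad w(y)=\exp(-V(y+\tfrac12))/\omega_y^+ .
\]
These are the resistances and the reversible measure: the jump from $y$ to
$y\pm1$ has rate $1/(w(y)w(y\pm\frac12))$. The next notion goes back to Neveu and
Pitman \cite{NP}.

\begin{df}
A point $z$ is an \emph{$H$-minimum} if it is the leftmost minimizer of $V$ on an
interval $[a,a']$ with $V(a),V(a')\ge V(z)+H$. An \emph{$H$-maximum} is an
$H$-minimum of $-V$. On $\Z_+$ we take $V(-\frac12)=+\infty$ in this definition.
An \emph{$H$-slope} is the interval between two consecutive $H$-extrema, and its
\emph{height} is the absolute difference of the values of $V$ at its ends.
\end{df}

Minima are sites, maxima are edges, and they alternate. An $H$-slope has height
at least $H$. On it, $V$ stays between its two end values and never moves by $H$
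against the direction of the slope. For an $H$-extremum $s$, let $\bw(s)$ be the
sum of $w$ over the points of the same kind as $s$ lying between the two
neighbouring $H$-extrema. For the first minimum on $\Z_+$, the sum starts at $0$.

\subsection{Results}

We first define a function $\Psi(H)$ of the environment, for large $H$.

\medskip\noindent\emph{The line.} A \emph{window} is a sequence
$s_{-1}<s_0<\dots<s_{2\gam+1}$ of consecutive $H$-extrema, beginning with a
minimum, such that $s_{-1}<x_1$ and $x_\gam<s_{2\gam+1}$. We identify it with the
interval $(s_{-1},s_{2\gam+1})$, which contains $\gam$ minima. For large $H$ there
are $\gam+1$ windows. An \emph{array} in a window is a family of points $z_j^k$ of
this interval, indexed by $0\le j,k\le2\gam$ with $j+k$ odd, such that $z_j^k$ is
of the same kind as $s_j$ and
\begin{equation}\label{array}
z_j^k<z_{j+1}^{k\pm1},\qquad z_{2i-1}^0=x_i,\qquad z_j^{2\gam}=s_j,
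\end{equation}
whenever the indices are in range. We call $k$ the row and $j$ the column. Put
\begin{equation}\label{PsiZ}
\Psi(H)=\sum_{\text{windows}}\ \sum_{\text{arrays}}\
\prod_{k=1}^{2\gam-1}\prod_j\frac{w(z_j^k)}{\bw(s_j)} .
\end{equation}

\noindent\emph{The half-line.} Let $m_1<h_1<m_2<\cdots$ be the $H$-extrema, and
put
\begin{equation}\label{PsiN}
\Psi(H)=K_\omega(x)\prod_{i=1}^{\gam-1}\big(\bw(m_i)\,\bw(h_i)\big)^{-(\gam-i)} .
\end{equation}
The constant $K_\omega(x)$ does not depend on $H$. It is the sum of
$\prod_{j,k\ge1}w(z_j^k)$ over the triangular families in $\frac12\Z_+$, indexed
by $j\ge1$, $k\ge0$ with $j+k\le2\gam-1$ odd, which have sites in odd columns and
edges in even columns and satisfy the first two conditions of \eqref{array}. For
example, $K_\omega(0,\dots,\gam-1)=\prod_{i<\gam}(\omega^+_{i-1})^{-(\gam-i)}$.

\medskip
Call an extremum \emph{relevant} if it is one of the $s_j$ of a window (on $\Z$),
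or one of $m_1,h_1,\dots,m_{\gam+1}$ (on $\Z_+$). Let $H_1<H_2<\cdots$ be the
levels $H\ge1$ at which the set of relevant extrema changes, so that $\Psi$ is
constant on $(H_{n-1},H_n]$. We shall see that, almost surely for large $n$,
exactly one $H_n$-slope $[s,s']$ with a relevant end has height $H_n$. Let
$\theta_n=\bw(s)\bw(s')$.

\begin{theo}\label{th1}
Let $\IS=\Z$ or $\Z_+$, and let $n=n(t)$ minimize $|H_n-\ln t|$. Then
$\IP$-a.s., as $t\to\infty$,
\begin{equation}\label{main}
\Po[T_\gam>t]\sim\Psi(H_n)\,e^{-t/\theta_n}+\Psi(H_{n+1})\,(1-e^{-t/\theta_n}).
\end{equation}
Moreover $\Po[T_\gam>t]/\Psi(\ln t)\to1$ in $\IP$-probability.
\end{theo}

On $\Z_+$, taking logarithms gives back the exponent of \cite{G}, written there
for a Brownian approximation of $V$. To describe the exponent on $\Z$, let $W$ be
a two-sided standard Brownian motion. Define its windows from its $1$-extrema,
with $x_1=\dots=x_\gam=0$. Its arrays have real entries in the closed window and
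satisfy \eqref{array} with weak inequalities. Set
\begin{equation}\label{zeta}
\zeta_\gam=\min_{\text{windows}}\ \min_{\text{arrays}}\
\sum_{k=1}^{2\gam-1}\sum_j(-1)^j\big(W(s_j)-W(z_j^k)\big).
\end{equation}

\begin{theo}\label{th2}
On $\Z$, $-\ln\Po[T_\gam>t]/\ln t$ converges in law to $\zeta_\gam$. The variable
$\zeta_2$ is distributed as the sum of a uniform variable on $[0,1]$ and an
independent exponential variable of mean $1/2$.
\end{theo}

Our last theorem settles the question of moments. Let
\[
c_\gam=\big\lfloor(\gam-1)^2/4\big\rfloor\ \text{ on }\Z,\qquad
c_\gam=\gam(\gam-1)/2\ \text{ on }\Z_+ .
\]

\begin{theo}\label{th3}
$\IP$-a.s., for every $c>0$, $\Eo[T_\gam^c]<\infty$ if and only if $c\le c_\gam$,
with one exception: on $\Z_+$, $\Eo[T_2]=\infty$.
\end{theo}

The proof starts from the Karlin--McGregor determinant. It is remarked in
\cite{G} that the known estimates of its entries are useless here, because the
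leading terms cancel. We do not estimate the entries. Up to very small errors, we
only multiply the transition matrix by matrices close to the identity, and this
changes the probability of not meeting by a factor $1+o(1)$. We then show that, if
the walks do not meet, every well whose bottom is visited is still occupied at
time $t$. This confines the walks to one window. There the determinant reduces to
a sum of positive terms, which accounts for all the strategies at smaller scales.

Section \ref{sgood} collects what we need about the environment. Theorem
\ref{th1} is proved in Section \ref{smain}, Theorem \ref{th3} in Section
\ref{smom} and Theorem \ref{th2} in Section \ref{slaw}. In the final comments we
confirm a prediction of \cite{G} about the simultaneous meeting of all the walks.

\section{Definition of $H$-good environments}\label{sgood}

Let $v=V$ on edges and $v=-V$ on sites. Fix $\delta>0$ with
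$(2+4\delta)/p<1-30\delta$, and put
\[
D=H^{1-11\delta},\quad \Delta=H^{1-12\delta},\quad b=H^{1-30\delta},\quad
\Lambda=\{z\in\tfrac12\IS:\ |z|\le H^{2+4\delta}\}.
\]
For large $H$, the box $\Lambda$ has fewer than $e^b$ points.

\begin{df}
The environment is \emph{$H$-good} if:
\begin{itemize}
\item[(i)] $|V|\le H^{1+3\delta}$ and $|\ln w-v|\le b$ on $\Lambda$, and
$|V(z)|\le H^{1+2\delta/3}$ for $|z|\le H^{2+\delta}$;
\item[(ii)] every interval of $\Lambda$ of length $H^{2+\delta/2}$ contains a
$2H$-minimum, and the number of $(H/2)$-extrema in $\Lambda$ is at most
$H^{5\delta}$;
\item[(iii)] each half-line of $\IS$ from the origin contains an edge $e$ with
$|e|\le\frac12H^{2+4\delta}$ and $V(e)\ge H^{1+3\delta/2}$;
\item[(iv)] at most one $(H-D)$-slope contained in $\Lambda$ has height $\le H+D$;
\item[(v)] to the right of the origin, $V$ enters $[D,\infty)$ before
$(-\infty,-H/4]$, and $(-\infty,-D]$ before $[H/4,\infty)$.
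\end{itemize}
\end{df}

\begin{lm}\label{good}
$\IP$-a.s., the environment is $H$-good for all large $H$. The probability that a
slope as in {\rm(iv)} exists tends to $0$ as $H\to\infty$.
\end{lm}

\begin{proof}
For $y\neq0$ we have
$w(y)=(e^{-V(y-1/2)}+e^{-V(y+1/2)})/(\omega_y^++\omega_y^-)$, and Condition M gives
$\ln(\omega_y^++\omega_y^-)=o(|y|^{1/p})$ a.s. Together with the law of the
iterated logarithm, this proves (i).

Along the edges, $V$ is a centred random walk with finite positive variance. Such
a walk $X$, started at $0$, satisfies, for $a,r\ge1$
\cite[Section 5.1]{LL},
\begin{equation}\label{ruin}
\IP[X\text{ enters }[r,\infty)\text{ before }(-\infty,-a]]\le Ca/r,\qquad
\IP\Big[\max_{k\le r^2}X_k<a\Big]\le Ca/r .
\end{equation}
Let $\bar H$ be a power of $2$ and $\bar D=\bar H^{1-11\delta}$. By the
Borel--Cantelli lemma, it suffices to show that each of (ii)--(v) fails for some
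$H\in[\bar H,2\bar H]$ with probability $O(\bar H^{-\delta/2})$. For (iii) and (v)
this follows from \eqref{ruin}.

Let $\Lambda'$ be the box of radius $2(2\bar H)^{2+4\delta}$, cut into blocks of
length $\lfloor\bar H^2\rfloor$. By Donsker's theorem, in each block $V$ falls by
$4\bar H$ and then rises by $4\bar H$ with probability bounded below. These events
are independent. So the first part of (ii) holds, even in $\Lambda'$, outside an
event of stretched exponentially small probability.

For a level $a\in[\bar H/2,2\bar H]$, explore the edges of $\Lambda'$ from left to
right. Let $\tau_1,\tau_2,\dots$ be the stopping times at which, alternately, $V$
has risen by $a$ above its minimum, or fallen by $a$ below its maximum, since the
preceding time. On the event just described, each $a$-extremum in $\Lambda$
corresponds to the extreme value of $V$ on some $[\tau_{i-1},\tau_i]$. By
Kolmogorov's inequality, $\tau_{i+1}-\tau_i\ge c\bar H^2$ with conditional
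probability at least $1/2$. So $\Lambda'$ contains at most $\bar H^{5\delta}$ of
these times, except with stretched exponentially small probability. This
completes (ii).

Suppose that the $a$-slope starting from the extremum in $[\tau_{i-1},\tau_i]$ has
height at most $a+5\bar D$. Then after $\tau_i$ the walk $V$ moves by
$a-5\bar D$ in one direction before it moves by more than $5\bar D$ in the other.
The height is known at time $\tau_{i+1}$, and by \eqref{ruin} the event has
conditional probability $O(\bar D/\bar H)$ given the past at $\tau_i$. Hence one
such slope exists with probability $O(\bar H^{5\delta}\bar D/\bar H)=o(1)$, which
gives the last assertion. Two exist with probability
$O(\bar H^{10\delta}\bar D^2/\bar H^2)$.

If (iv) fails, two such slopes exist for the largest $a\in\bar D\Z$ below $H-D$,
because an $(H-D)$-slope is a union of $a$-slopes. There are $O(\bar H/\bar D)$
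such levels $a$, so the total probability is $O(\bar H^{-\delta})$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{smain}

Fix an environment that is $H$-good for all large $H$, and let $H\to\infty$. Until
Section \ref{sconc}, $t$ is any time with $H/2\le\ln t\le2H$. Since $V$ is
unbounded above and below on $\Z_+$, for large $H$ there is no $\ln t$-extremum in
$[x_1,x_\gam]$. Put $q=\lceil H^{16\delta}\rceil$, so that
\[
qb=o(\Delta),\qquad q\Delta\ge H^{1+4\delta}.
\]
A quantity is \emph{negligible}, and is denoted by $\negl$, if it is
$O(\exp(-cH^{1+\delta}))$ for some $c>0$. We write $A\simeq B$ for
$A=(1+o(1))B+\negl$.

To treat both spaces at once, we add to $\Z_+$ the site $-1$ and the edge
$-\frac12$, with $V(-1)=0$ and $V(-\frac12)=\ln w(-\frac12)=H^2$. We count them as a
minimum and a maximum, and as points of $\Lambda$. A walk at $0$ jumps to $-1$, where
it is killed, at rate $1/(w(0)w(-\frac12))$. There is then exactly one window,
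namely $-1,-\frac12,m_1,\dots,m_{\gam+1}$. The bound on $|V|$ in (i) will not be
used at the two new points.

\subsection{Some auxiliary results}

By the usual formula for exit probabilities, a walk at a site $y$ begins
excursions from $y$ that cross a given edge $e$ at a rate of at most
\begin{equation}\label{esc}
1/(w(y)w(e)).
\end{equation}
So, starting from $y$, it crosses $e$ by time $u$ with probability at most
$u/(w(y)w(e))$.

Let $s_{-1}<\dots<s_{2N+1}$, $N\ge0$, be consecutive $\ln t$-extrema in $\Lambda$,
beginning with a minimum. We call $I=(s_{-1},s_{2N+1})$ \emph{$t$-regular} if each
of its slopes has height at least $\ln t+\Delta$, and on each of them $V$ moves by
at most $\ln t-\Delta$ against the direction of the slope. By (ii),
$N\le H^{5\delta}$, so $Nb=o(\Delta)$. For the rest of this subsection $I$ is
$t$-regular.

For $0\le j\le2N$, the \emph{core} $C_j$ is the set of points
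$z\in(s_{j-1},s_{j+1})$ of the same kind as $s_j$ with $v(z)>v(s_j)-\Delta$. The
core $C_j$ lies entirely to the left of $C_{j+1}$, since otherwise $V$ would move
by more than $\ln t-\Delta$ against the slope $[s_j,s_{j+1}]$. By (i),
\begin{equation}\label{core}
\bw(s_j)=e^{v(s_j)+O(b)},\qquad
\sum_{z\in C_j}w(z)=\big(1-O(e^{-\Delta+3b})\big)\,\bw(s_j).
\end{equation}
A \emph{chain of order $k$} is a sequence $c=(c_0<\dots<c_{2k})$ in $I$ of
alternating edges and sites, with $c_0$ an edge. Put $v(c)=\sum_jv(c_j)$. In
particular $s=(s_0,\dots,s_{2N})$ is a chain.

\begin{lm}\label{chain}
Let $c$ be a chain of order $k$.
\begin{itemize}
\item[(a)] $v(c)\le v(s)+(k-N)\ln t-|k-N|\Delta$.
\item[(b)] If $k=N$ and $c_j\notin C_j$ for some $j$, then $v(c)\le v(s)-\Delta$.
\end{itemize}
\end{lm}

\begin{proof}
(a) This is a taut string argument. Let $a=\ln t\pm\Delta$. On an ascending slope
$[m,h]$ set $g(z)=\min\{V(h)-a,\min_{[z,h]}V\}$, and use the mirror image on
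descending slopes. Then $g$ is monotone on each slope and $g\le V\le g+a$. Also
$g=V$ at the minima and $g=V-a$ at the maxima.

The sum $\sum_j(-1)^jg(c_j)$ equals $g(s_{-1})$ plus the increments of $g$ over
the disjoint intervals $[s_{-1},c_0],[c_1,c_2],\dots$ It is therefore largest for
$c=s$. This gives $v(c)-(k+1)a\le v(s)-(N+1)a$, and we take the better sign.

(b) Suppose that $c_j\ge s_{j+1}$ for some $j$, and take the least such $j$. Then
\[
(s_0,\dots,s_{j+1},c_j,\dots,c_{2N})\quad\text{and}\quad
(c_0,\dots,c_{j-1},s_{j+2},\dots,s_{2N})
\]
are chains of orders $N+1$ and $N-1$. Adding the two bounds from (a) gives
$v(c)\le v(s)-2\Delta$. The case $c_j\le s_{j-1}$ is symmetric. In the remaining
case each $c_j$ is in $(s_{j-1},s_{j+1})$. Then $v(c_j)\le v(s_j)$ for all $j$, with
a deficit of at least $\Delta$ when $c_j\notin C_j$.
\end{proof}

Let $L$ be the generator of one walk killed on leaving $I$. It is self-adjoint in
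$\ell^2(w)$. Let $0<\lambda_1<\lambda_2<\cdots$ be the eigenvalues of $-L$, and put
\[
P_u=e^{uL},\qquad G=(-L)^{-1},\qquad R=(1-tL)^{-1}.
\]
For a matrix $A$ and increasing $k$-tuples $y,y'$ of sites, let
\[
\wh A(y,y')=\det\big(A(y_i,y_j')\big)_{i,j},\qquad
[A]_y=\sum_{y'}|\wh A(y,y')| .
\]
We use the $\ell^1$ norm on row vectors and the induced norm on matrices. The
Cauchy--Binet formula and multilinearity give
\begin{equation}\label{CB}
\wh{AB}=\wh A\,\wh B,\qquad
\|\wh A-\wh B\|\le k\|A-B\|\max(\|A\|,\|B\|)^{k-1}.
\end{equation}
Hence, if $k\le\gam$ and $A=BE+\negl$ with $\|B\|\le2$ and $\|E-1\|=o(1)$, then,
uniformly in~$y$,
\begin{equation}\label{near}
\|\wh A(y,\cdot)-\wh B(y,\cdot)\|\le o(1)\,[B]_y+\negl .
\end{equation}

We use three classical results.
\begin{itemize}
\item \emph{Karlin and McGregor} \cite{KM}. $\wh P_u(y,y')$ is the probability
that independent walks started from $y$ are at $y'$ at time $u$, with no meeting
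and no killing. So $F_y(u):=[P_u]_y$ is the probability of no meeting and no
killing up to time~$u$.
\item \emph{Gantmacher and Krein} \cite[Chapter II]{GK}. The inverse of a positive
definite tridiagonal matrix with nonpositive off-diagonal entries has nonnegative
minors. Thus $\wh R\ge0$. Let $r(y,y')=\sum_{y<e<y'}w(e)$, a sum over edges, and
$Z_0=r(s_{-1},s_{2N+1})$. Their formula for the minors of a single-pair matrix
gives, with $y_0=y_0'=s_{-1}$ and $y_{k+1}=y_{k+1}'=s_{2N+1}$,
\begin{equation}\label{green}
\wh G(y,y')=\frac1{Z_0}\prod_{i=0}^k r(y_i\vee y_i',\,y_{i+1}\wedge y_{i+1}')
\prod_{i=1}^kw(y_i').
\end{equation}
For $k=1$ this is the usual expression of the Green function.
\item \emph{Newman} \cite{N}. If $f(u)=\sum_{i\le N}a_ie^{-\lambda_iu}$ with
$\lambda_i\ge0$, then
$\sup_{u\ge0}|f'(u)|\le11\big(\sum_{i\le N}\lambda_i\big)\sup_{u\ge0}|f(u)|$.
\end{itemize}

The correspondence between wells and small eigenvalues in the next lemma is due,
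under ellipticity, to Bovier and Faggionato \cite{BF}. We give a short proof of the
form we need.

\begin{lm}\label{eig}
We have $\lambda_i\le e^{-\Delta/2}/t$ for $i\le N$ and
$\lambda_i\ge e^{\Delta/2}/t$ for $i>N$. Moreover
\begin{equation}\label{prod}
\lambda_1\cdots\lambda_N=\big(1+O(e^{-\Delta/2})\big)\,Z_0\Big/\prod_{j=0}^{2N}\bw(s_j).
\end{equation}
\end{lm}

\begin{proof}
Let $Z_k$ be the sum of $\prod_jw(c_j)$ over the chains of order $k$. Taking the
trace in \eqref{green} shows that $Z_k/Z_0$ is the $k$-th elementary symmetric
function of the $1/\lambda_i$. It thus lies between
$(\lambda_1\cdots\lambda_k)^{-1}$ and $e^{kb}(\lambda_1\cdots\lambda_k)^{-1}$. By
Lemma \ref{chain}(a), $Z_{N\pm1}\le t^{\pm1}e^{-\Delta+o(\Delta)}Z_N$. The bounds on
the eigenvalues follow. They in turn give
$Z_N/Z_0=(1+O(e^{Nb-\Delta}))(\lambda_1\cdots\lambda_N)^{-1}$. Finally, Lemma
\ref{chain}(b) and \eqref{core} give
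\begin{equation}\label{ZN}
Z_N=\big(1+O(e^{-\Delta/2})\big)\prod_{j=0}^{2N}\bw(s_j),
\end{equation}
and \eqref{prod} follows.
\end{proof}

Let $\Pi$ be the spectral projection associated with $\lambda_1,\dots,\lambda_N$.

\begin{lm}\label{plateau}
We have $\|\Pi\|\le2$ and $q\|t\Pi L\|=o(1)$, and $P_u(1-\Pi)$ is negligible for
$u\ge te^{-\Delta/4}$. The bound \eqref{near} holds for $B=\Pi$ and
$A\in\{P_{t/2},P_t,R^q\}$. In particular, uniformly over tuples $y$ of at most
$\gam$ sites,
\begin{equation}\label{flat}
F_y(t/2)\simeq F_y(t)\simeq[R^q]_y\simeq[\Pi]_y .
\end{equation}
The same is true on a union of two disjoint $t$-regular intervals.
\end{lm}

\begin{proof}
By self-adjointness,
$|f(-L)(y,y')|\le\sqrt{w(y')/w(y)}\,\max_i|f(\lambda_i)|$ for any function $f$. So
(i) gives $\|f(-L)\|\le\exp(2H^{1+3\delta})\max_i|f(\lambda_i)|$. By Lemma \ref{eig},
$P_u(1-\Pi)$ and $R^q(1-\Pi)$ are therefore negligible.

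Let $\mu=\mu\Pi$ be a row vector and let $|f|\le1$. The function
$u\mapsto\mu P_uf$ is bounded by $\|\mu\|$. Newman's inequality at $u=0$ yields
$\|t\mu L\|\le\eps\|\mu\|$, with $\eps=11Ne^{-\Delta/2}$. So on the space of such
$\mu$, the inverse of $P_t$ has norm at most $e^\eps$. It follows that
$\|\Pi\|\le e^\eps\|\Pi P_t\|\le2$, and then $\|t\Pi L\|\le2\eps=o(1/q)$.

For $u\in\{t/2,t\}$ we now have
\[
P_u=\Pi\,e^{u\Pi L}+\negl,\qquad R^q=\Pi\,(1-t\Pi L)^{-q}+\negl,
\]
and \eqref{near} applies. On a union of two intervals all these matrices are block
diagonal, and the same bounds hold.
\end{proof}

\subsection{Reduction to the windows}

We write $F^J$ for the function $F$ of an interval $J$.

\begin{lm}\label{windows}
If $I$ is $t$-regular and contains all the windows at level $\ln t$, then
$F_x^I(t)\simeq\sum_JF^J_x(t)$, the sum being over the windows.
\end{lm}

\begin{proof}
Let $\mathcal A$ be the event of no meeting and no exit from $I$ up to time $t$.
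Fix a minimum $m=s_j\in I$, and call $(s_{j-1},s_{j+1})$ its well. Let
$\mathcal B_m\subset\mathcal A$ be the event that, in addition, some walk visits
$m$ before time $t$ but the well is empty at time $t$. We claim that
\begin{equation}\label{empty}
\Po[\mathcal B_m]\le e^{-\Delta/2}F_x(t)+\negl .
\end{equation}

We first show that a walk started at $m$ hinders the other walks hardly more than
a trap at $m$. Let $R'$ and $F'$ refer to $I\setminus\{m\}$, a union of two
$t$-regular intervals. The matrix $R'$ is the Schur complement of the entry
$R(m,m)$ in $R$. So for $(\gam-1)$-tuples $y,y'$ avoiding $m$,
\[
\wh R(y\cup m,\,y'\cup m)=R(m,m)\,|\wh{R'}(y,y')| .
\]
Since $\wh R\ge0$, keeping only tuples that contain $m$ in \eqref{CB} gives
$[R^q]_{y\cup m}\ge R(m,m)^q\,[(R')^q]_y$. By the Cauchy--Schwarz inequality, with
$f$ the indicator of the well,
\[
R(m,m)\ge\frac{w(m)f(m)^2}{\langle f,(1-tL)f\rangle_w}
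=\frac{w(m)}{\bw(m)+t/w(s_{j-1})+t/w(s_{j+1})}\ge e^{-O(b)} .
\]
Applying \eqref{flat} on both sides, we obtain
\begin{equation}\label{trap}
F'_y(t/2)\le e^{O(qb)}F_{y\cup m}(t/2)+\negl .
\end{equation}

Now decompose $\mathcal B_m$ according to the last time $u\le t$ at which a walk
jumps from $m$. That walk leaves the well before returning to $m$. By \eqref{esc},
such excursions begin at rate at most $e^{-\Delta+3b}/t$. Until time $t$ the other
walks stay in $I\setminus\{m\}$ and avoid each other. By independence,
\[
\Po[\mathcal B_m]\le\frac{e^{-\Delta+3b}}t\int_0^t\sum_y\wh P_u(x,y\cup m)\,F'_y(t-u)\,du .
\]
For $u\ge t/2$ the integrand is at most $F_x(t/2)$. For $u\le t/2$, by \eqref{trap}
and the Markov property, it is at most $e^{O(qb)}F_x(t/2)+\negl$. Since
$F_x(t/2)\simeq F_x(t)$ and $qb=o(\Delta)$, this proves \eqref{empty}.

On $\mathcal A\setminus\bigcup_m\mathcal B_m$ at most $\gam$ minima are visited,
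because the wells are disjoint. As $[x_1,x_\gam]$ contains no minimum, the walks
then all stay in one window. The intersection of two distinct windows is
$t$-regular with $N<\gam$. For it $[\Pi]_x=0$, so by \eqref{flat} staying in both
without meeting has negligible probability. Summing \eqref{empty} over the at most
$H^{5\delta}$ minima finishes the proof.
\end{proof}

\subsection{The contribution of one window}

Fix a $t$-regular window, so that $N=\gam$. For $d\ge\gam$, define \emph{arrays of
depth $d$ from $y$} as in \eqref{array}, but with rows $0\le k\le2d$, row $0$ equal
to $y$, and $z_j^{2d}=s_j$. Let $S_d(y)$ be the sum, over these arrays, of
$\prod_{k=1}^{2d-1}\prod_jw(z_j^k)/\bw(s_j)$. Thus $S_\gam(x)$ is the term of
\eqref{PsiZ} that belongs to the window.

\begin{lm}\label{one}
In a $t$-regular window, $F_x(t)\simeq S_\gam(x)$. On $\Z_+$, moreover,
$S_\gam(x)\sim\Psi(\ln t)$.
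\end{lm}

\begin{proof}
\emph{Step 1: $F_x(t)\simeq S_q(x)$.} Let $\mm=(s_1,s_3,\dots,s_{2\gam-1})$. On
$\gam$-tuples, $\wh G$ is self-adjoint for the product weight. Its largest
eigenvalue is $(\lambda_1\cdots\lambda_\gam)^{-1}$, with the rank one projection
$\wh\Pi$. The other eigenvalues are at least $e^{\Delta}$ times smaller. As in
Lemma \ref{plateau}, it follows that
$(\lambda_1\cdots\lambda_\gam)^q\,\wh G^{\,q}=\wh\Pi+\negl$.

Expand $\wh G^{\,q}(y,\mm)$ by \eqref{green}, writing each factor $r$ as a sum over
edges. The terms are indexed by the arrays of depth $q$ from $y$. By \eqref{prod},
\[
\wh\Pi(y,\mm)=\kappa\,S_q(y)+\negl,\qquad
\kappa=(1+o(1))\prod_{j\text{ odd}}\frac{w(s_j)}{\bw(s_j)}\ge e^{-O(b)},
\]
where $\kappa$ does not depend on $y$.

We have $S_q(\mm)\to1$. Indeed, any choice of entries in the cores is an array
from $\mm$, which gives the lower bound by \eqref{core}. For the upper bound, rows
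$2k-1$ and $2k$ form a chain, so by \eqref{ZN} they contribute at most
$1+O(e^{-\Delta/2})$ for each $k<q$. Row $2q-1$ contributes at most $1$.

By \eqref{esc}, walks started from $\mm$ stay in their own wells until time $t$
with probability $1-o(1)$. Hence $[\Pi]_\mm\to1$. Since $\wh\Pi$ has rank one,
\[
F_x(t)\simeq[\Pi]_x=\frac{|\wh\Pi(x,\mm)|}{\wh\Pi(\mm,\mm)}\,[\Pi]_\mm\simeq S_q(x).
\]

\emph{Step 2: $S_q(x)=(1+o(1))S_\gam(x)$.} Let $d\in\{\gam,q\}$. Extend the arrays
of depth $d$ from $x$ by setting $z_j^k=s_j$ for $k>2d$. Call an array \emph{tame}
if every entry $z_j^k\notin C_j$ satisfies
\[
z_j^k<s_j\ \text{ if }k-j\ge1,\qquad z_j^k>s_j\ \text{ if }k+j\ge2\gam+1 .
\]

Replace $z_j^k$ by $z_j^k\wedge s_j$ wherever $k-j\ge1$. The result is an array.
Indeed, if the right side of an inequality in \eqref{array} has its index in this
region, then so has the left side. The region is a union of diagonals
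$k-j=\text{const}$, and each diagonal is a chain $c$ of order $\gam$. The
replacement increases $v(c)$ by
\[
v(c\wedge s)-v(c)=v(s)-v(c\vee s).
\]
By Lemma \ref{chain} this is nonnegative. It is at least $\Delta$ if $c_j>s_j$ and
$c_j\notin C_j$ for some $j$. Symmetrically, we may replace $z_j^k$ by
$z_j^k\vee s_j$ wherever $k+j\ge2\gam+1$.

So the term of an array that is not tame is at most $e^{-\Delta+O(qb)}$ times the
term of another array. There are at most $e^{O(qb)}$ arrays. Hence the tame ones
carry a fraction $1-o(1)$ of $S_d(x)$.

In a tame array, all the entries in rows $k\ge2\gam$ lie in their cores. Since the
cores are ordered, tameness also implies all the inequalities \eqref{array} that
involve these rows. Thus a tame array of depth $q$ is given by rows
$0,\dots,2\gam-1$ of a tame array of depth $\gam$, together with a free choice in
the cores for rows $2\gam,\dots,2q-1$. By \eqref{core}, the free choices contribute
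a factor $1-o(1)$.

\emph{Step 3: the half-line.} Entries with $j+k\le2\gam-1$ are at most $x_\gam$.
By (v), $V(m_1)\le-D$, so the cores $C_1,C_2,\dots$ lie to the right of $x_\gam$.
Also $C_0=\{-\frac12\}$. So we obtain an array if we replace by $s_j$ all the
entries with $j=0$ or $j+k\ge2\gam+1$. Apply Lemma \ref{chain} to the chains
$j+k=\text{const}\ge2\gam+1$. The sum of $v$ over the array increases by at least
$\Delta$, unless all the replaced entries were in their cores.

As in Step 2, we may therefore restrict these entries to the cores, where they are
free and contribute $1-o(1)$. The remaining entries form the triangle that defines
$K_\omega(x)$. Outside row $0$, it has $\gam-i$ entries in each of the columns
$2i-1$ and $2i$. This gives \eqref{PsiN}.
\end{proof}

We need a lower bound for $\Psi$, which does not require regularity. The values
$z_j^k=x_{(j+k+1)/2}-k/2$ satisfy the first two conditions of \eqref{array}, so
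$K_\omega(x)>0$. On $\Z$, choose the window with $s_{\gam-1}<x_1$ and
$x_\gam<s_{\gam+1}$. Use these values in the triangle $k<j<2\gam-k$, and
$z_j^k=s_j$ elsewhere. This is an array. On both spaces we get
\begin{equation}\label{low}
\Psi(\ln t)\ge\exp\Big(-\sum_{j=1}^{2\gam}\nu_j\,v(s_j)-O(b)\Big),\qquad
\sum_{j\text{ odd}}\nu_j=c_\gam ,
\end{equation}
where $\nu_j=\lfloor\min(j,2\gam-j)/2\rfloor$ on $\Z$, and
$\nu_{2i-1}=\nu_{2i}=\gam-i$ on $\Z_+$. By (ii), the relevant extrema are within
$H^{2+\delta}$ of the origin. So (i) gives
$\Psi(\ln t)\ge\exp(-O(H^{1+2\delta/3}))$, and \emph{negligible terms are
$o(\Psi(\ln t))$}.

\subsection{Conclusion}\label{sconc}

Let $I$ be the open interval whose ends are the first $2H$-minima beyond the edges
in (iii). On $\Z_+$ its left end is $-1$. It contains all the windows. By
\eqref{esc}, leaving $I$ before time $e^{2H}$ has negligible probability. Lemmas
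\ref{windows} and \ref{one} therefore give
\begin{equation}\label{reg}
\Po[T_\gam>t]\sim F_x^I(t)\sim\Psi(\ln t)\qquad\text{if $I$ is $t$-regular.}
\end{equation}

From now on $t=e^H$. By (iv), all the $(H-D)$-slopes in $\Lambda$ are higher than
$H+D$, apart from at most one \emph{exceptional} slope. As the level grows from
$H-D$ to $H+D$, the only possible change in the extrema of $I$ is that the two ends
of this slope disappear when the level passes its height. Taking $H=H_n$, we see
that for large $n$ the number $\theta_n$ is well defined, and
\begin{equation}\label{spacing}
H_{n+1}-H_n\ge H_n^{1-11\delta},\qquad \ln\theta_n=H_n+O(H_n^{1-30\delta}).
\end{equation}

\noindent\emph{Case 1: $I$ has no exceptional slope with height in
$[H-\Delta,H+\Delta]$.} Then $I$ is $t$-regular and $\Po[T_\gam>t]\sim\Psi(H)$.

\medskip\noindent\emph{Case 2: it has one, say $[s_j,s_{j+1}]$.} Put
$t_\pm=te^{\pm2\Delta}$. Then $I$ is $t_-$-regular with $N$ minima and
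$t_+$-regular with $N-1$ minima. Let $\Pi_-$ and $\Pi_+$ be the corresponding
projections, and let $\rho=e^{-\lambda_Nt}$. By Lemma \ref{plateau},
\[
P_t=\big(\rho\Pi_-+(1-\rho)\Pi_+\big)\,e^{t\Pi_+L}+\negl,\qquad \|t\Pi_+L\|=o(1).
\]
Since $\Pi_--\Pi_+$ has rank one, the minors of $\rho\Pi_-+(1-\rho)\Pi_+$ are affine
in $\rho$. So they are the entries of $\rho\wh\Pi_-+(1-\rho)\wh\Pi_+$. By Lemma
\ref{plateau}, $\wh\Pi_\pm(x,\cdot)$ differs from the nonnegative vector
$\wh P_{t_\pm}(x,\cdot)$ by $o(F_x(t_\pm))+\negl$ in norm. From \eqref{near} and
\eqref{reg} we obtain
\begin{equation}\label{cross}
\Po[T_\gam>t]\sim\rho\,\Psi(H-2\Delta)+(1-\rho)\,\Psi(H+2\Delta).
\end{equation}

To find $\lambda_N$, divide \eqref{prod} for $t_-$ by \eqref{prod} for $t_+$. In
passing from $t_-$ to $t_+$, the factors $\bw(s_j)$ and $\bw(s_{j+1})$ disappear.
They are added to $\bw(s_{j+2})$ and $\bw(s_{j-1})$ respectively, when these occur in
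the product. The two adjacent slopes are higher than the exceptional one by at least
$D-\Delta$, so these additions have relative size $O(e^{-\Delta})$. Hence
\[
\lambda_N=\big(1+O(e^{-\Delta/2})\big)/\theta,\qquad\theta=\bw(s_j)\bw(s_{j+1}).
\]
If $t/\theta\le H^2$, then $\rho\sim e^{-t/\theta}$ and
$1-\rho\sim1-e^{-t/\theta}$. Otherwise $\rho$ and $e^{-t/\theta}$ are both
negligible. So we may replace $\rho$ by $e^{-t/\theta}$ in \eqref{cross}.

\medskip
Let $n=n(t)$. If $|H_n-H|\le\Delta$, we are in Case 2 with $\theta=\theta_n$, and
\eqref{main} is proved. If $|H_n-H|>\Delta$, we are in Case 1, or in Case 2 with a
slope that has no relevant end, for which $\Psi(H\pm2\Delta)=\Psi(H)$. Thus
\begin{equation}\label{off}
\Po[T_\gam>t]\sim\Psi(H)\qquad\text{if }|H_n-H|>\Delta .
\end{equation}
By Lemma \ref{good}, the condition in \eqref{off} has probability tending to one.
This proves the second assertion of the theorem.

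It remains to check that the right side of \eqref{main} is equivalent to $\Psi(H)$
when $|H_n-H|>\Delta$. Applying \eqref{reg} to the two times $t_\pm$ associated with
the level $H_n$ gives $\Psi(H_{n+1})\le2\Psi(H_n)\le4$ for large $n$. If
$H_n>H+\Delta$, then $\Psi(H)=\Psi(H_n)$, and $t/\theta_n\to0$ by \eqref{spacing}. If
$H_n<H-\Delta$, then $\Psi(H)=\Psi(H_{n+1})$, and $e^{-t/\theta_n}$ is negligible. In
both cases the claim follows. \qed

\section{Proof of Theorem \ref{th3}}\label{smom}

\subsection{Upper bound for $\Po[T_\gam>t]$}

Let $t=e^H$. By Section \ref{sconc}, the interval $I$ is $e^\eta$-regular for some
$\eta\in\{H,H-2\Delta\}$. So $\Po[T_\gam>t]\le2\Psi(\eta)$ for large $t$. We claim
that, unless $\IS=\Z_+$ and $\gam=2$,
\begin{equation}\label{up}
\Psi(\eta)\le\exp\big(-c_\gam\eta-D+O(b)\big).
\end{equation}

On $\Z_+$, every slope $[m_i,h_i]$ has height at least $\eta$. By (iv), one of the
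first two has height at least $\eta+D$. For $\gam\ge3$ both appear in
\eqref{PsiN}, and \eqref{up} follows.

On $\Z$, consider an array in any window. For $1\le k\le\gam$, rows $2k-1$ and $2k$
form a chain $c^k$ of order $\gam$. The term of the array in \eqref{PsiZ} is
\[
\exp\Big(\sum_{k=1}^\gam\big(v(c^k)-v(s)\big)+O(b)\Big).
\]
By \eqref{array}, $c_j^k\in[x_1,x_\gam]$ for $2k\le j\le2\gam-2k$. If $2k\le\gam$,
deleting all but the first of these points changes $v(c^k)$ by $O(1)$ and leaves a
chain of order $2k$. So Lemma \ref{chain}(a) gives, for every $k$,
\[
v(c^k)-v(s)\le-(\gam-2k)^+\eta+O(1).
\]

For $k=1$ we can gain a further $D$. The reduced chain is $(c_0,\dots,c_4)$, with
$c_2\in[x_1,x_\gam]$. Let $e$ be the first positive edge with $V(e)\ge D$. If
$c_3>e$, replace $c_2$ by $e$ before applying Lemma \ref{chain}(a). This gains
$D-O(1)$. If $c_3<e$, then $v(c_2)+v(c_3)\le H/4+O(1)$ by (v). Deleting $c_2$ and
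$c_3$ then gains $\eta-H/4-O(1)\ge D$. Since $\sum_{k\ge1}(\gam-2k)^+=c_\gam$ and
there are $e^{O(b)}$ arrays, \eqref{up} follows.

As $\Delta$ and $b$ are $o(D)$, we conclude that for large $t$
\[
\Po[T_\gam>t]\le t^{-c_\gam}\exp\big(-\tfrac12\ln^{1-11\delta}t\big).
\]
Hence $\Eo[T_\gam^c]<\infty$ for $c\le c_\gam$. For $\IS=\Z_+$ and $\gam=2$, the same
argument gives $\Po[T_2>t]\le t^{-1+o(1)}$, so $\Eo[T_2^c]<\infty$ for $c<1$.

\subsection{Lower bound for $\Po[T_\gam>t]$}

Fix $\eps>0$. Let $f$ be a piecewise linear function on $[-1,1]$ (on $[0,1]$ for the
half-line), with $f(0)=0$, that goes from $0$ to $-(1+\eps)$ and back $\gam+3$ times
on each side of the origin. The lower limit of
$\|V(H^2\cdot)/H-f\|_\infty$ along integers $H$ is a.s.\ constant, by Kolmogorov's
zero--one law. The constant is $0$, by Donsker's theorem and the full support of
Wiener measure.

So a.s.\ there is a sequence $H\to\infty$ along which $V(H^2\cdot)/H\to f$ uniformly.
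Along it, the relevant extrema are the same at all levels in
$[H/2,(1+\eps/2)H]$. We have $v=o(H)$ at the relevant maxima and
$v=(1+\eps+o(1))H$ at the relevant minima. By \eqref{off} and \eqref{low},
\[
\Po[T_\gam>t]\ge t^{-(1+\eps)c_\gam-o(1)}
\]
along the times $t=e^H$. As $\eps$ is arbitrary, $\Eo[T_\gam^c]=\infty$ for all
$c>c_\gam$.

Finally let $\IS=\Z_+$ and $\gam=2$. The first minimum tends to infinity with $H$.
So for infinitely many $n$, the slope that disappears at level $H_n$ is $[m_1,h_1]$.
For these $n$, $\Psi(H_n)=K_\omega(x)/\theta_n$. By \eqref{spacing},
$n(\theta_n)=n$ for large $n$. Then \eqref{main} gives
$\theta_n\Po[T_2>\theta_n]\ge K_\omega(x)/3$. So $t\,\Po[T_2>t]$ does not tend to
$0$, and $\Eo[T_2]=\infty$. \qed

\section{Proof of Theorem \ref{th2}}\label{slaw}

By (i) and \eqref{core}, $-\ln\Psi(H)$ differs by $O(b)$ from the minimum of
$\sum_{k=1}^{2\gam-1}\sum_j(-1)^j(V(s_j)-V(z_j^k))$ over windows and arrays. By
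Theorem \ref{th1}, it suffices to show that this minimum, divided by $H$, converges in
law to $\zeta_\gam$.

By the theorems of Donsker and Skorokhod, we may assume along any sequence
$H\to\infty$ that $V(H^2\sigma^{-2}\cdot)/H\to W$ locally uniformly. Almost surely
the local extrema of $W$ have distinct values, no $1$-slope has height exactly $1$,
and $0$ is not an extremum (see \cite{NP}). So the rescaled windows converge to those
of $W$. Every limit point of rescaled arrays is an array of $W$. This gives one
inequality.

For the other, note that the arrays of $W$ in a window form a convex set, and that
they vanish in the triangle $k<j<2\gam-k$. In the order generated by \eqref{array},
this triangle consists exactly of row $0$ and the entries lying between two entries
of row $0$. No entry of row $0$ is comparable with an entry of row $2\gam$. Choosing
the remaining entries one at a time, we can thus find an array in the open window for
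which all the inequalities not internal to the triangle are strict. By convexity such
arrays are dense. Each of them is a limit of rescaled discrete arrays: fill the
triangle as in the proof of \eqref{low}, and round the other free entries to points
of the right kind. This proves the convergence.

\medskip
Now let $\gam=2$. The proof of Lemma \ref{chain}(a) applies to $W$, with $a=1$. So the
two replacements in Step 2 of Lemma \ref{one} do not increase the sum in
\eqref{zeta}. We may thus assume that $z_2^3=s_2$, $z_1^2\le0\wedge s_1$ and
$z_3^2\ge0\vee s_3$. Recall that $z_2^1=0$. Optimizing over columns $0$ and $4$, we
find that the minimum in a window is $W(s_2)+\ell+\ell'$, where
\[
\ell=\min_{s_{-1}\le y\le0\wedge s_1}
\Big\{W(y)-W(s_1)+2\Big(W(s_0)-\max_{[s_{-1},y]}W\Big)\Big\}
\]
and $\ell'$ is the mirror image of $\ell$. For $y\ge s_0$ the expression in braces is
$W(y)-W(s_1)$. For $y\le s_0$ it is at least $W(s_0)-W(s_1)-1\ge0$.

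By symmetry, suppose that the origin lies on an ascending slope $[m,h]$, and let
$h'$ be the maximum preceding $m$. The window with $s_2=h$ gives $W(h)$. In the other
two windows, a choice of $y\le s_0$ (or its mirror image) on the side of the origin
gives at least $W(h)$, because slopes have height at least $1$. Only the window with
$s_2=h'$ allows another choice. Therefore
\begin{equation}\label{z2}
\zeta_2=\min\Big\{W(h),\ W(h')-W(m)+\min_{[0,h]}W\Big\}.
\end{equation}

Run $W$ from the origin in each direction until its range has length $1$. Let
$[A_\pm-1,A_\pm]$ be the two ranges. By the gambler's ruin formula, $A_+$ and $A_-$
are independent and uniform on $[0,1]$. By the same formula, given $A_+$, the right
path stops at the top of its range with probability $A_+$.

If $A_-<a<A_+$, the origin lies inside an interval on which $W$ passes from $a-1$ to
$a$ without leaving $[a-1,a]$. Such an interval is contained in an ascending slope.
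By symmetry, the origin is on an ascending slope exactly when $A_+>A_-$, almost
surely.

In that case $W(h)$ is the maximum of the right path before its first fall by $1$. For
a Brownian motion started at $0$, this maximum is exponential with mean $1$
\cite{NP}. By the strong Markov property, $W(h')-W(m)=1+E'$, where $E'$ is such an
exponential variable, independent of $A_-$ and of the right path. There are two cases.
\begin{itemize}
\item If the right path stops at the bottom of its range, then $W(h)=A_+$ and
$\min_{[0,h]}W\ge A_+-1$. So \eqref{z2} gives $\zeta_2=A_+$.
\item If it stops at the top, then $\min_{[0,h]}W=A_+-1$ and $W(h)=A_++E$, with a
further independent exponential variable $E$. So $\zeta_2=A_++\min(E,E')$.
\end{itemize}
Since $\max(A_+,A_-)$ has density $2a$ on $[0,1]$, the density of $\zeta_2$ at $z>0$ is
\[
2z(1-z)\mathbf 1_{z<1}+4\int_0^{z\wedge1}a^2e^{-2(z-a)}\,da
=\big(e^{2(z\wedge1)}-1\big)e^{-2z}.
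\]
This is the density of the sum described in the theorem. \qed

\section*{Final comments}

Let $T''_\gam$ be the first time at which all the $\gam$ walks are at the same site.
At the end of \cite{G} it is predicted that on $\Z_+$ this time has the same tail
exponent and the same moment threshold as $T_2$. The estimates above prove this. Here
$T_2$ and the levels $H_n$ refer to the first two walks.

\begin{prop}
On $\Z_+$, $\IP$-a.s., $\Eo[(T''_\gam)^c]<\infty$ if and only if $c<1$. Moreover
$\big(\ln\Po[T''_\gam>t]-\ln\Po[T_2>t]\big)/\ln t\to0$ in $\IP$-probability.
\end{prop}

\begin{proof}
As $T''_\gam\ge T_2$, only upper bounds are needed. Let
$U(y)=\sum_{0<e<y}w(e)\sum_{0\le y'<e}w(y')$, the sums being over edges $e$ and sites
$y'$. Then $U(\xi_i(u))-u$ is a local martingale. Put
$f(t)=U(x_\gam)+\Eo[T''_\gam\wedge t]$ and $H=\ln t$. By optional stopping, the
probability that some walk reaches $m_2$ by time $T''_\gam\wedge t$ is at most
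$\gam f(t)/U(m_2)\le\gam f(t)/(w(m_1)w(h_1))$.

Suppose that $|H_{n(t)}-H|>\Delta$. Then $(-1,m_2)$ is $t$-regular with $N=1$. By
Lemma \ref{plateau}, for $u=te^{-\Delta/4}$ the rows of $P_u$ are, up to negligible
errors, multiples of one probability vector. This vector gives mass at least $e^{-b}$
to some site. So from any positions, a time interval of length $u$ produces a killing
or a simultaneous meeting with probability at least $e^{-O(b)}$. There are
$\lfloor e^{\Delta/4}\rfloor$ such intervals before $t$, and killing at $-1$ has
negligible probability. Hence
\begin{equation}\label{all}
\Po[T''_\gam>t]\le\frac{2\gam f(t)}{w(m_1)w(h_1)}\le e^{-\Delta/2}\,\frac{f(t)}t .
\end{equation}

The derivative of $\ln f(e^H)$ in $H$ is $t\,\Po[T''_\gam>t]/f(t)$, which is always at
most $1$. By \eqref{all} and \eqref{spacing}, it tends to $0$ outside a set of levels
of density zero. So $f(t)=t^{o(1)}$, and $\Po[T''_\gam>t]\le t^{-1+o(1)}$. This gives
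the assertion on moments. Finally, \eqref{all} and \eqref{off} give
$\Po[T''_\gam>t]\le t^{o(1)}\Po[T_2>t]$ whenever $|H_{n(t)}-H|>\Delta$, an event of
probability tending to one.
\end{proof}

For $\gam\ge3$ on $\Z$, the limit law is determined by \eqref{zeta}, but we have not
found a closed expression for it.

\end{document}
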